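# The lopsided Lovász Local Lemma in O(log² n) parallel time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harris gave a parallel algorithm for the lopsided Lovász Local Lemma (LLLL) with oblivious commutative resampling oracles, running in time $O(\epsilon^{-1}\log^4 n)$. Under the same structural hypotheses, and with logarithmic-time oracles, we reduce this to $O(\epsilon^{-1}\log^2 n)$ on a CREW PRAM and to $O(\epsilon^{-1}\log^{5/2}n)$ on an EREW PRAM. For Latin transversals, rainbow perfect matchings and rainbow Hamilton cycles, the EREW time is $O(\log^2n\log\log n)$. The CREW bound is optimal for black-box algorithms. We also disprove Harris's conjecture that random-order greedy takes $O(\log n)$ parallel rounds on directed graphs.

## 1. Setting and results

### 1.1 Setting

Let $\Omega$ be a distribution on a finite set of states, and let $\mathcal B$ be a finite family of bad events with a symmetric adjacency relation $\sim$. Write $B\simeq B'$ if $B=B'$ or $B\sim B'$. A monoid acts on the states, and each event $B$ has a distribution $\Gamma_B$ on the monoid. *Resampling* $B$ at a state $u\in B$ replaces $u$ by $ru$, with $r$ drawn from $\Gamma_B$. States, events and monoid elements have descriptions of size $\mathrm{poly}(n)$.

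We assume:

- **(R)** If $u$ has law $\Omega|B$, then resampling $B$ gives a state with law $\Omega$.

For all $B\not\simeq B'$ and all $r$ in the support of $\Gamma_B$, we also assume:

- **(L)** If $u\in B\setminus B'$, then $ru\notin B'$.
- **(O)** Whether $ru\in B'$ is the same for all $u\in B\cap B'$.
- **(C)** $A_BA_{B'}=A_{B'}A_B$, where $(A_Bf)(u)=\mathbf 1[u\in B]\,\mathbb E_{r\sim\Gamma_B}f(ru)$.

Conditions (R) and (L) define the resampling oracles of Harvey and Vondrák [12], and (O) is Harris's obliviousness [10]. Condition (C) is the matrix commutativity of [11], which is implied by the commutativity assumed in [10].

A *stable sequence* is a sequence $(S_1,\dots,S_\ell)$ of nonempty sets of pairwise nonadjacent events, such that $|S_\ell|=1$ and, for $i<\ell$, each event of $S_i$ is $\simeq$ to an event of $S_{i+1}$. For $0<\epsilon\le1$ put
$$W=\sum_{(S_1,\dots,S_\ell)}\ \prod_i\prod_{B\in S_i}(1+\epsilon)\Omega(B),\qquad N=n+W+1/\epsilon .$$
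As in [10], we assume Shearer's criterion with $\epsilon$-slack, which gives $W<\infty$ [13]. For example, the symmetric criterion $epd(1+\epsilon)\le1$ gives $W=O(|\mathcal B|)$.

Let $\tau$ bound the time, with $\mathrm{poly}(N)$ processors, of the following *primitives*:

- sampling from $\Omega$ or $\Gamma_B$;
- applying a list of $\mathrm{poly}(N)$ monoid elements to a state;
- testing $u\in B$ or $B\sim B'$;
- listing the events true at $u$, when there are $\mathrm{poly}(N)$ of them.

Let $V$ be the set of events true at $u$. For $B\in V$ define
$$K(B,r)=\{B'\in V: B'\simeq B\text{ or }ru\notin B'\},\qquad \kappa_{BB'}=\Pr_{r\sim\Gamma_B}\big(B'\in K(B,r)\big).$$
Call the instance *$\chi$-local* if, for every $u$, there is a family of $\mathrm{poly}(n)$ subsets of $V$, called *clusters*, with two properties. First, $\kappa_{BB'}\ge1/\chi$ whenever $B$ and $B'$ share a cluster. Second, every possible set $K(B,r)$ is covered by at most $\chi$ clusters.

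### 1.2 Previous results

Harris [10, Theorem 4.1] finds a state avoiding $\mathcal B$ in EREW time $O(\epsilon^{-1}\log^4(n+\epsilon W))$. He allows $O(\log^3n)$ time for the primitives in each round, a budget chosen so that they are not the bottleneck. In our notation his analysis gives
$$O\big(\epsilon^{-1}\log N\,(\tau+\log^3N)\big).$$
Note that $\log N=\Theta(\log(n+\epsilon W))$ whenever $\epsilon\ge n^{-O(1)}$. Harris, Iliopoulos and Kolmogorov [11] extended the parallel framework to condition (C). We know of no better running time in this setting.

Faster algorithms are known for the ordinary, non-lopsided lemma with independent variables. Haeupler and Harris [9] achieve EREW time $O(\log^2n)$ for constant slack. Flin et al. [3] achieve $\mathrm{poly}(\log\log n)$ distributed rounds under a polynomially stronger criterion. Neither result covers the LLLL.

The bottleneck in [10] is the random-order greedy process on a directed graph, for which Harris proves a bound of $O(\log^2n)$ rounds, following [1]. On undirected graphs the bound is $O(\log n)$ [2], even for query depth [15]. Harris conjectured $O(\log n)$ for directed graphs too [10, Section 3]. This would have saved one logarithm.

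### 1.3 New results

**Theorem 1.** Assume (R), (L), (O), (C) and $W<\infty$. For every constant $c$, a state avoiding $\mathcal B$ can be found with probability $1-O(N^{-c})$, using $\mathrm{poly}(N)$ processors, in time

1. $O\big(\epsilon^{-1}\log N\,(\tau+\log N)\big)$ on a CREW PRAM;
2. $O\big(\epsilon^{-1}\log N\,(\tau+\log^{3/2}N)\big)$ on an EREW PRAM;
3. $O\big(\epsilon^{-1}\log N\,(\tau+\log N\log(\chi\log N))\big)$ on an EREW PRAM, if the instance is $\chi$-local.

In the applications of Section 5, $\tau=O(\log N)$. When the primitives are slower, their contribution cannot be avoided by an algorithm that uses them as black boxes.

**Theorem 2.** For $1/n\le\epsilon\le1$ there is an instance satisfying (R), (L), (O), (C), with $W=n/\epsilon$, for which the following holds. Every black-box algorithm that makes $\mathrm{poly}(n)$ primitive calls and succeeds with constant probability needs $\Omega(\epsilon^{-1}\log N)$ adaptive batches of calls.

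Thus part 1 of Theorem 1 is optimal among black-box algorithms when a batch costs $\tau\ge\log N$. Our last result shows that Harris's conjecture is false.

**Theorem 3.** There are $n$-vertex directed graphs on which parallel random-order greedy takes $\Omega\big((\log n)^{5/4}/(\log\log n)^{5/2}\big)$ rounds with probability $1-o(1)$.

**Method and credit.** We keep Kolmogorov's round structure [14] and Harris's use of obliviousness, and we replace the greedy process. We use Ghaffari's doubling and halving of marking probabilities [4, 5]. We also use the look-ahead and pipelining ideas developed for undirected maximal independent sets in [6, 7, 8].

Those algorithms cannot be called as subroutines here. Our conflicts are directed, and they depend on the resampling randomness. Moreover, the decision to use a resampling must be independent of its outcome. Section 3 gives a process that meets this requirement.

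## 2. Complete rounds suffice

An execution is *legal* if it starts from $\Omega$ and has a bounded number of steps of the following form. Using any information obtained so far, we either do nothing or choose a true event $B$. In the second case we apply an element $r$ whose law, conditional on all that information, is $\Gamma_B$.

Divide the steps into rounds. A round is *complete* if every event resampled in it was true at its start, and every event true at its end is $\simeq$ to an event resampled in it. Let $V_i$ be the set of events true after $i$ rounds.

The following lemma is essentially from [11, 14]. We include the argument.

**Lemma 4.** In a legal execution,
$$\mathbb E\big[\,|V_i|\cdot\mathbf 1[\text{the first $i$ rounds are complete}]\,\big]\le W(1+\epsilon)^{-i}.$$

*Proof.* Suppose $B$ is true after $B_1,\dots,B_j$ have been resampled. Start with the one-letter word $B$, scan $B_j,\dots,B_1$, and prepend each event that is $\simeq$ to a letter already present. Call the result the *witness* of $B$. We identify words that differ by swaps of consecutive letters $B'\not\simeq B''$.

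For a word $H=H_1\cdots H_k$, let $A_H=A_{H_1}\cdots A_{H_k}$ and $h_H=A_H\mathbf 1$. These are well defined by (C). By (R), $\mathbb E_\Omega h_H=w(H)$, where $w(H)=\prod_j\Omega(H_j)$.

We claim that, starting from $u$, the word $H$ occurs as a witness with probability at most $h_H(u)$. We use induction on the number of steps. If $H$ occurs at time zero, then $h_H(u)=1$. Otherwise, condition on the first choice. An idle step is immediate, so suppose $B'$ is chosen.

- If $B'$ is $\simeq$ to no letter of $H$, then $H$ must occur in the rest of the execution. This has probability at most $(A_{B'}h_H)(u)=(A_HA_{B'}\mathbf 1)(u)\le h_H(u)$.
- Otherwise we must have $H=B'H'$, and $H'$ must occur in the rest of the execution. Here $H'$ is determined by deleting the first occurrence of $B'$ from $H$. The probability is at most $(A_{B'}h_{H'})(u)=h_H(u)$.

This proves the claim, so $H$ occurs with probability at most $w(H)$.

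Group the letters of a witness by the length of the longest $\simeq$-chain running rightwards from them. The groups form a stable sequence, which determines the witness up to swaps. Hence $\sum_H(1+\epsilon)^{|H|}w(H)\le W$.

Suppose the first $i$ rounds are complete. An event of $V_i$ is $\simeq$ to an event resampled in round $i$, which belongs to $V_{i-1}$, and so on. Its witness therefore has more than $i$ letters. Distinct events have distinct witnesses, since swaps cannot change the last letter of a witness. Summing $w(H)$ over $|H|>i$ gives the bound. ∎

## 3. One round

Let $u$ be the current state and $V$ its set of true events, which we now denote by $v,w$. Let $M\ge2$ be a parameter, and let $T$ be the least power of two with $T\ge7200\ln M$.

A *trial* is a pair $x=(w,j)\in V\times\{1,\dots,T\}$. Its *owner* is $w$ and its *layer* is $j$. Order the trials by layer, breaking ties by a fixed order on $V$, and write $\prec$ for this order.

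Independently for each trial $x=(w,j)$, draw $r_x$ from $\Gamma_w$ and $\rho_x$ uniformly from $(0,1]$. Say that $x$ is *aimed at* $v$ if $v\in K(w,r_x)$. Every trial is aimed at its owner.

We define numbers $p_w(t)$ layer by layer, starting from $p_w(1)=1$. A trial $x=(w,j)$ is *viable at* $s\le j$ if
$$\rho_x\le2^{j-s}p_w(s).$$
It is *marked* if it is viable at $j$. For a trial $y=(v,t)$ and $1\le s\le t$, let
$$L_y(s)=\{x\prec y:\ x\text{ has layer at least }s,\text{ is aimed at }v,\text{ and is viable at }s\}.$$
The trial $y$ is *clear* if both of the following hold:

- **(a)** no selected trial of a layer before $t$ is aimed at $v$;
- **(b)** $|L_y(s)|<16^{t-s}$ for all $1\le s\le t$.

It is *selected* if it is clear and marked. Finally, set
$$p_v(t+1)=\begin{cases}2p_v(t)&\text{if }(v,t)\text{ is clear},\\ p_v(t)/2&\text{otherwise.}\end{cases}$$
The round applies the elements $r_x$ of the selected trials to $u$, in the order $\prec$.

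We record two simple facts. Since $p_w$ at most doubles in each layer, a trial viable at $s$ was viable at all earlier times. Also, $p_w$ can exceed $1$ only after a clear trial of $w$ with $p_w=1$. That trial is selected and aimed at $w$, so no later trial of $w$ is clear. Hence $p_w\le2$ always, and $p_w(t)\le1$ whenever (a) holds for $(w,t)$.

**Lemma 5.** The round consists of legal steps. It is complete if every $v\in V$ has a selected trial aimed at it.

*Proof.* Whether $y=(v,t)$ is selected depends only on $\rho_y$ and on the pairs $(\rho_x,r_x)$ with $x\prec y$. So $r_y$ is independent of all information used to select $y$.

If $y$ is selected, no earlier selected trial is aimed at $v$. For earlier layers this is (a), and for layer $t$ it is (b) with $s=t$. By induction each earlier selected trial is applied while its owner is true, so by (O) it keeps $v$ true. Thus $v$ is true when $r_y$ is applied.

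For completeness, let $B$ be $\simeq$ to no resampled event. If $B\notin V$, it stays false by (L). If $B\in V$, some selected trial $x$ has $r_xu\notin B$. By (O) and (L), $B$ is false just after $x$ is applied, and by (L) it stays false. ∎

**Lemma 6.** If $|V|\le M$, the round is complete with probability at least $1-M^{-2}$.

*Proof.* Fix $v\in V$. Let $\mathbb E_t$ and $\Pr_t$ denote conditioning on all layers before $t$. These layers determine $p_w(s)$ for all $s\le t$.

Let $n_{s,j}$ count the layer-$j$ trials that are aimed at $v$ and viable at $s$. Put $Q_0=0$ and
$$d_t=\sum_w\kappa_{wv}p_w(t),\qquad D_t=\sum_{s\le t}8^{s-t}d_s,$$
$$Q_t=\sum_{s\le j\le t}16^{s-t}n_{s,j},\qquad Y_t=\frac{Q_{t-1}}{16}+D_t.$$
The quantity $Y_t$ is determined by the layers before $t$. Since $\mathbb E_t\,n_{s,t}\le2^{t-s}d_s$, we have
$$\mathbb E_tQ_t\le Y_t.\tag{1}$$

Let $Z$ count the selected layer-$t$ trials aimed at $v$. Put
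$$q=\Pr\nolimits_t(Z>0),\qquad a_w=\Pr\nolimits_t\big((w,t)\text{ is clear}\big),\qquad g=\frac{Y_t}{1+Y_t}.$$
Whether a trial is clear is independent of its own $\rho$ and $r$, and $a_w>0$ implies $p_w(t)\le1$. Therefore $\mathbb E_tZ=\sum_w\kappa_{wv}p_w(t)a_w$. Also $\mathbb E_tp_w(t+1)=(\frac12+\frac32a_w)p_w(t)$. It follows that
$$\mathbb E_td_{t+1}=\tfrac12d_t+\tfrac32\mathbb E_tZ.$$

We have $Z\le n_{t,t}$, which is conditionally a sum of independent indicators with mean at most $Y_t$. So $\mathbb E_tZ^2\le Y_t+Y_t^2$, and Cauchy–Schwarz gives $\mathbb E_tZ\le\sqrt q\,(1+Y_t)$.

Now $Y_{t+1}=Q_t/16+D_t/8+d_{t+1}$ and $d_t\le D_t\le Y_t$. With (1), this gives $\mathbb E_tY_{t+1}\le\frac{11}{16}Y_t+\frac32\mathbb E_tZ$. Hence
$$\mathbb E_t\frac{1+Y_{t+1}}{1+Y_t}\le1-\frac5{16}g+\frac32\sqrt q.\tag{2}$$

Let $U_t$ be the indicator that no selected trial of a layer before $t$ is aimed at $v$. Suppose $U_t=1$. If $(v,t)$ is not clear, then (b) fails, so $Q_t\ge1$. By (1), this has probability at most $\min(1,Y_t)\le2g$. Hence
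$$\mathbb E_t\frac{p_v(t)}{p_v(t+1)}\le\frac12+3g.\tag{3}$$

Let $\theta=1/450$ and define
$$\Phi_t=U_t\,(1+Y_t)^{10\theta}\,p_v(t)^{-\theta}.$$
When $U_t=1$, apply Hölder's inequality with weights $1-11\theta$, $10\theta$ and $\theta$. By (2) and (3),
$$\begin{aligned}
\frac{\mathbb E_t\Phi_{t+1}}{\Phi_t}
&\le(1-q)^{1-11\theta}\exp\Big(10\theta\big(\tfrac32\sqrt q-\tfrac5{16}g\big)+\theta\big(3g-\tfrac12\big)\Big)\\
&\le\exp\big(-\tfrac q2+15\theta\sqrt q-\tfrac\theta2\big)\\
&\le\exp\big(\tfrac{225}2\theta^2-\tfrac\theta2\big)=e^{-1/1800}.
\end{aligned}$$

Finally, $\Phi_1\le(1+M)^{1/45}\le M$ and $\Phi_t\ge U_t$. So $\Pr(U_{T+1}=1)\le Me^{-T/1800}\le M^{-3}$. A union bound over $v$ and Lemma 5 finish the proof. ∎

## 4. Computing the selected trials

Assume $|V|\le M$, and that the numbers $\rho_x$ and the relation "aimed at" are given. Only $T$ bits of each $\rho_x$ matter. Processing one layer at a time would take $O(\log^2M)$ time. Condition (b) lets us go faster.

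Call $y=(v,t)$ *open at* $a\le t$ if no selected trial of a layer before $a$ is aimed at $v$, and the inequality in (b) holds for all $s\le a$. Then:

- $y$ is clear exactly when it is open at $t$;
- a trial that is not open at $a$ is not open later;
- if $y$ is open at $a$, then $|L_y(a)|<16^{t-a}$.

Suppose $y$ is open at $a$, and let $a\le a'\le t$. To *advance $y$ from $a$ to $a'$* means to decide whether $y$ is open at $a'$ and to compute $L_y(a')$.

This involves only the members of $L_y(a)$. Indeed, $L_y(s)\subseteq L_y(a)$ for $s\ge a$, and every selected trial in the layers $[a,a')$ that is aimed at $v$ lies in $L_y(a)$. For each member $x$, with owner $w$, it suffices to know $\rho_x$, $p_w(a)$, and which trials of $w$ in the layers $[a,a')$ are clear. We then perform $a'-a$ counts, one OR and one compaction over the list.

### 4.1 CREW time $O(\log M)$

Give each trial $y=(v,t)$ its own team of $\mathrm{poly}(M)$ processors. In $O(\log M)$ preprocessing time, the team stores $L_y(1)$ in an array and decides whether $y$ is open at $1$. This settles layer $1$.

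Divide the remaining time into $T$ slots of a fixed constant length. We maintain the invariant that, at the start of slot $s$, shared memory holds the outcomes of all layers before $s$ and all values $p_w(j)$ with $j\le s$.

The team of $y$ has checkpoints $1=s_0<s_1<\cdots$, ending at $t$, defined by
$$t-s_{i+1}=\lfloor(t-s_i)/2\rfloor.$$
At the start of slot $s_i$, for $i\ge1$, the team advances $y$ from $s_{i-1}$ to $s_i$, provided $y$ was open at $s_{i-1}$. The required data are available by the invariant.

Put $l=t-s_i$. The list has fewer than $16^{2l+1}$ entries, and the $O(l+1)$ counts run in parallel. Using prefix sums, the advance takes $O(l+1)$ steps.

If $l\ge1$, the team has $\lceil l/2\rceil$ slots before its next checkpoint. If $l=0$, it has one slot in which to finish and to write the outcome of $y$ and the value $p_v(t+1)$. A team whose trial ceased to be open earlier also writes these in slot $t$. A sufficiently large constant slot length meets every deadline, so the total time is $O(\log M)$.

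### 4.2 EREW time $O(\log^{3/2}M)$

Split the layers into windows of $k=\lceil\sqrt{\log M}\,\rceil$ consecutive layers. At the first layer $a$ of a window, compute from the definitions which trials of the window are open at $a$, together with their lists. This takes $O(\log M)$ time.

Let $y=(v,t)$ be such a trial. For each $x\in L_y(a)$, the viability and selection bits needed to advance $y$ to $t$ are functions of fewer than $k$ clear bits from the layers $[a,t)$. By truth tables, they have fan-in-two circuits of depth $O(k)$. Counting fewer than $16^k$ bits also takes depth $O(k)$.

Composing over the $k$ layers gives a circuit of depth $O(k^2)=O(\log M)$ for all the clear bits of the window. It can be written down in $O(\log M)$ time from the lists.

Such a circuit can be evaluated in $O(\log M)$ EREW time by unfolding it. There are $\mathrm{poly}(M)$ paths from the outputs. Give each possible path a processor and a private copy of the circuit, and let the processor follow its path. Then evaluate the resulting binary trees bottom-up.

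There are $O(\sqrt{\log M})$ windows, which gives the bound.

### 4.3 EREW time $O(\log M\log(\chi\log M))$ for $\chi$-local instances

For a dyadic window $I=[a,a+k)$ of layers, let $V_I$ be the set of owners of trials in $I$ that are viable at $a$. Define a graph $G_I$ on $V_I\times I$ by joining each $y$ that is open at $a$ to every member of $L_y(a)$. These members all lie in $V_I\times I$.

**Claim.** With probability at least $1-M^{-2}$, every $G_I$ has maximum degree at most $\Delta_I=2^{O(k)}\chi^2\log M$.

*Proof.* Each list has fewer than $16^k$ members, so we need only bound the number of lists containing a given trial.

Condition on the layers before $a$. Fix a cluster $C$, put $P=\sum_{w\in C}p_w(a)$, and let $c_1$ be a large constant.

Suppose first that $P\ge c_1\chi16^k\log M$. For $v\in C$, the number of marked layer-$a$ trials aimed at $v$ is a sum of independent indicators. Its mean is at least $P/(2\chi)$, because $p_w\le2$. By Chernoff's bound, it is at least $16^k$ with high probability. In that case no trial $(v,t)$ with $a<t<a+k$ is open at $a$. An open trial $(v,a)$ has an empty list. So the trials owned by $C$ contribute no nonempty lists to $G_I$.

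Otherwise, $|C\cap V_I|$ is a sum of independent indicators with mean at most $2^kP$. By Chernoff's bound, it is at most $2c_1\chi32^k\log M$ with high probability.

Each failure probability is $M^{-\Omega(c_1)}$, and there are polynomially many choices of $I$, $C$ and $v$ (we will take $M\ge n$). The events at which a trial is aimed are covered by $\chi$ clusters. Hence the trial belongs to at most $2c_1k\chi^2 32^k\log M$ lists. ∎

We now define a recursive procedure Solve$(I)$. Its input is $G_I$, the open flags at $a$ for $V_I\times I$, and the values $p_v(a)$ for $v\in V_I$. It returns the clear bits of $V_I\times I$. For $k=1$ these are the open flags. Otherwise let $I_1,I_2$ be the halves of $I$, and put $a'=a+k/2$.

1. Extract $G_{I_1}\subseteq G_I$ and call Solve$(I_1)$.
2. Advance every open $y\in V_I\times I_1$ to its own layer. This is possible because all members of $L_y(a)$ have owners in $V_{I_1}$.
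3. Advance every open $y\in V_I\times I_2$ from $a$ to $a'$, using the bits from step 2.
4. Extract $G_{I_2}\subseteq G_I$ and call Solve$(I_2)$.
5. Advance every $y\in V_I\times I_2$ that is open at $a'$ to its own layer. All members of $L_y(a')$ have owners in $V_{I_2}$.

Store each graph as adjacency arrays, with cross pointers between the two copies of each edge. Assign in advance a separate team of processors to every pair consisting of a window and a trial.

Outside the recursive calls, the procedure needs $O(1)$ exchanges of $O(k)$ words along the edges of $G_I$. It also needs broadcasts, sums and compactions, within adjacency arrays and among the $k$ trials of an owner. All accesses are exclusive, and the time is $O(k+\log\Delta_I)$. The running time therefore satisfies
$$f(k)\le2f(k/2)+O\big(k+\log(\chi\log M)\big).$$
The top-level input takes $O(\log M)$ time to build, and $f(T)=O(\log M\log(\chi\log M))$. We count a violation of the Claim as a failure of the algorithm.

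### 4.4 Proof of Theorem 1

Take $M=\lceil N^{c+3}\rceil$. Sample a state from $\Omega$ and run $i^*=\lceil2\epsilon^{-1}\ln M\rceil$ rounds, giving up if some $|V_i|$ exceeds $M$. The execution is legal by Lemma 5.

By Lemma 6 and the Claim, the probability of an incomplete round or a violated degree bound is at most $2i^*M^{-2}$. If all rounds are complete, failure requires $|V_i|>M$ for some $i$, or $V_{i^*}\ne\emptyset$. By Lemma 4 and Markov's inequality, these have total probability at most
$$\frac{2W}{\epsilon M}+W(1+\epsilon)^{-i^*}\le\frac{2W}{\epsilon M}+\frac WM.$$
The overall failure probability is $O(N^{-c})$.

A round lists $V$, samples the elements $r_x$, computes the states $r_xu$, and determines the sets $K(w,r_x)$. It then finds the selected trials and applies their elements. This is $O(1)$ batches of primitives, $O(\log M)$ time for copying data, and one of the computations in Sections 4.1–4.3. Multiplying by $i^*$ gives the three bounds. ∎

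## 5. Applications

Suppose $B\not\simeq B'$ and $\Omega(B\cap B')>0$. Compute the probability of $B'$ after resampling $B$ from $\Omega|B$. Conditions (R), (L) and (O) give
$$1-\kappa_{BB'}=\Omega(B')/\Omega(B'\mid B).\tag{4}$$

**Corollary 7.** Each of the following can be found with high probability, using $\mathrm{poly}(n)$ processors, in CREW time $O(\log^2n)$ and in EREW time $O(\log^2n\log\log n)$:

- a Latin transversal of an $n\times n$ array in which each colour appears at most $0.105n$ times;
- a rainbow perfect matching of $K_n$, for $n$ even, when each colour appears on at most $0.105n$ edges;
- a rainbow Hamilton cycle of $K_n$, when each colour appears on at most $0.026n$ edges.

The previous bound for each problem was $O(\log^4n)$ [10].

*Proof.* Harris [10, Section 6, Appendices E and F] constructs oracles satisfying our four conditions. He also records that these instances have constant $\epsilon$ and $W=\mathrm{poly}(n)$. There are $\mathrm{poly}(n)$ events, each prescribing two cells or two edges. Each resampling element is a permutation of $[n]$ that moves $O(1)$ points.

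Two permutations can be composed in $O(1)$ EREW steps, so a polynomially long list can be applied in $O(\log n)$ time. Sorting random keys samples $\Omega$ in $O(\log n)$ time, up to a polynomially small error. Thus $\tau=O(\log n)$.

For $z\in[n]$, let $C_z$ consist of the true events that mention $z$, as a value of the permutation or as an endpoint of an edge. The set $K(B,r)$ is covered by the $O(1)$ clusters $C_z$ with $z$ mentioned by $B$ or moved by $r$.

For Hamilton cycles, distinct events of $C_z$ are adjacent. In the other two cases they share a cell or an edge, so (4) gives $\kappa_{BB'}=1-O(1/n)$. The instances are therefore $O(1)$-local, and Theorem 1 applies. ∎

**The variable-assignment LLLL.** Suppose there are $\mathrm{poly}(n)$ events, each a conjunction of at most $k$ conditions $X_i=j$ on explicitly given independent variables. Applying a list of resamplings means finding the last write to each variable, so $\tau=O(\log N)$.

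Suppose also that every value has probability at most $1-1/k$, as in $k$-SAT and hypergraph colouring. Take one cluster for each variable. By (4) the instance is $k$-local, and the EREW time is $O(\epsilon^{-1}\log^2N\log(k\log N))$.

For any variable-assignment instance, one layer of our process needs only $O(1)$ exchanges between events that share a variable. This gives $O(\epsilon^{-1}\log^2N)$ rounds in the LOCAL model under Shearer's criterion with slack, compared with $O(\epsilon^{-1}\log^3N)$ in [10].

## 6. Proof of Theorem 2

A *black-box* algorithm knows the instance and sees the monoid elements it draws, but holds states only through opaque handles. It creates handles by sampling $\Omega$ or by applying lists of drawn elements to existing handles. It learns about states only through the testing and listing primitives, and it must output a handle. We count only batches of testing and listing calls.

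**The instance.** Let $m=\lfloor\ln n/(4\epsilon)\rfloor$ and $\alpha=(1+\epsilon)^{-2}$. A state consists of $n$ tapes. Each tape is a string in $\{0,\dots,n\}^m$ or a special value $\bot$. Under $\Omega$ no tape is $\bot$ and all symbols are independent. A symbol takes each nonzero value with probability $\alpha/n$, and is $0$ otherwise.

For $i,j\in[n]$, the event $B_{ij}$ says that tape $i$ starts with $j$ or equals $\bot$. Events on the same tape are adjacent. An element drawn from $\Gamma_{B_{ij}}$ carries a fresh random symbol. If tape $i$ starts with $j$, the element deletes that symbol and appends the fresh one. Otherwise it sets the tape to $\bot$.

Condition (R) is immediate. Conditions (L), (O) and (C) hold because nonadjacent events use different tapes. Stable sequences consist of singletons on one tape, so
$$W=n\sum_{k\ge1}\big((1+\epsilon)\alpha\big)^k=n/\epsilon .$$

**The lower bound.** Suppose the algorithm makes at most $n^c$ calls, where $c$ is an integer. Treat its output as one extra batch.

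Since $\alpha^m\ge n^{-1/2}$, a sample from $\Omega$ has a zero-free tape except with probability at most $e^{-\sqrt n}$. So we may assume that every sample has one. Call the first such tape the sample's *secret*. Reveal its position and all the other tapes. The secret remains uniform in $[n]^m$.

Every handle descends from one sample. The elements applied to that sample's secret form a known sequence of guesses $j$.

After batch $b$, reveal the first $b(c+1)$ symbols of every secret, including the secrets of future samples. We consider only $b$ with $b(c+1)\le m$. Call a handle tested in batch $b$ *lucky* if its guess sequence begins with those $b(c+1)$ symbols.

If a handle is not lucky, its secret tape is $\bot$ or starts with one of the revealed symbols. Its state is then bad, and the answer to the call is determined by the revealed information. Until a lucky handle appears, each batch is therefore chosen independently of the next $c+1$ symbols of the secrets. Each tested handle is lucky with probability at most $n^{-c-1}$.

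By a union bound, an algorithm with at most $m/(c+1)$ batches succeeds with probability $O(1/n)$. Since $\log N=\Theta(\log n)$, the theorem follows. ∎

## 7. Proof of Theorem 3

Order the vertices of a directed graph uniformly at random. The greedy set $I$ contains a vertex exactly when it contains none of that vertex's earlier in-neighbours.

In each parallel round, every surviving vertex with no surviving earlier in-neighbour joins $I$. These vertices are then removed, together with their later out-neighbours. The pseudocode in [10] omits the word "later", but it is needed for the algorithm to compute $I$: consider the arcs $a\to b\to c$ and $d\to c$, with the order $a,b,c,d$.

We use the following immediate rule.

> **Delay rule.** Let $x\to y\to x'$ be a path that is increasing in the order, with $x,x'\in I$. If $x$ is the only in-neighbour of $y$ in $I$, then $x'$ joins $I$ in a later round than $x$.

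We may give the vertices positive integer *rates* and order them by independent exponential times with those rates. To realise rate $\lambda$, replace the vertex by $\lambda$ twins of rate one, which inherit its arcs and are joined to each other in both directions. The later twins never join $I$, and they are removed no later than the earliest twin. So they do not affect the run on the earliest twins. Below, $x<y$ means that $x$ has the earlier time.

The idea is to try many copies of a gadget that occasionally contains a long chain of delays. The greedy process itself detects and discards the copies that fail.

### The gadget

Let $\ell$ be large, and put $m=\lceil24\ell\ln\ell\rceil$ and $\mu=2\ell m+1$.

The gadget has a *spine* $s_0,\dots,s_{\ell m}$ of rate-one vertices, with backward arcs $s_j\to s_{j-1}$. Write $x_i=s_{im}$. For $1\le i\le\ell$, add a vertex $y_i$ of rate $m$ and arcs $x_{i-1}\to y_i\to x_i$. The vertices $y_i$ receive no other arcs.

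The gadget is *good* if $s_0<\dots<s_{\ell m}$ and $x_{i-1}<y_i$ for all $i$.

If it is not good, then some spine vertex is outside $I$. Indeed, $s_j<s_{j-1}$ prevents these two vertices from both being in $I$. If the spine is increasing and $y_i<x_{i-1}$, then $y_i\in I$, so $x_i\notin I$.

Let $t_j$ be the time of $s_j$. On the good event, the density of these times is $\exp(-\sum_jt_j-m\sum_it_{(i-1)m})$. So, conditional on goodness, the gaps $t_j-t_{j-1}$ (with $t_{-1}=0$) are independent exponentials with rates $\mu_j\in[1,\mu]$. It follows that
$$\gamma:=\Pr(\text{good})=\prod_j\mu_j^{-1}\ge\mu^{-\mu}.$$
There are $m$ gaps between $x_{i-1}$ and $x_i$. By memorylessness,
$$\Pr(y_i>x_i\mid\text{good})\le(1+m/\mu)^{-m}\le e^{-m/(4\ell)}\le\ell^{-6}.\tag{5}$$

### The graph

Put $F=\lceil\ell/\gamma\rceil$. The graph consists of $\ell^2$ *blocks* in series. Each block is indexed by the nodes of a complete $F$-ary tree of depth $\ell^2$. Every non-root node has its own gadget.

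Every node $\nu$ has an *entry* $a_\nu$ and an *exit* $z_\nu$:

- For a non-root node, $a_\nu$ is the vertex $x_\ell$ of its gadget.
- For a root, $a_\nu$ is the root exit of the previous block. In the first block it is a new vertex with no in-arcs.
- For a leaf, $z_\nu=a_\nu$. For any other node, $z_\nu$ is a new vertex.

For each node $\nu$ with parent $\pi$, add a *link* $e_\nu$, a *gate* $g_\nu$, a *backup* $\bar z_\nu$, and an *alarm* $\bar s$ for each spine vertex $s$ of its gadget. With $x_0$ denoting the first spine vertex of that gadget, add the arcs
$$a_\pi\to e_\nu\to x_0,\qquad z_\nu\to g_\nu\to z_\pi,\qquad z_\nu\to\bar z_\nu\to g_\nu,\qquad s\to\bar s\to g_\nu .$$

Let $\beta=\ell^{20}$, and let $h$ be the least integer with $\beta^h\ge\ell^8F$. Give the first entry level $0$. Then assign increasing levels to the following groups, block after block:

1. for $d=1,\dots,\ell^2$: the links of depth $d$, then the gadgets of depth $d$;
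2. all alarms of the block;
3. for $d=\ell^2,\dots,1$: the backups of depth $d$, then the gates of depth $d$, then the exits of depth $d-1$.

The level rises by $h$ just before and just after the alarms, and by $1$ between all other consecutive groups. A vertex of level $j$ has rate $\beta^{-j}$, except that the vertices $y_i$ have rate $m\beta^{-j}$. Multiplying all rates by $\beta^J$, where $J$ is the last level, makes them integers.

We have $\log F=O(\ell^2\log^2\ell)$ and $J=O(\ell^2(\ell^2+h))$. After replacing rates by twins, the number $n$ of vertices satisfies
$$\log n=O(\ell^2\log F+J\log\beta)=O(\ell^4\log^2\ell).\tag{6}$$

### Likely events

In each block, start at the root and repeatedly move to the first child whose gadget is good. Call the visited nodes *followed*. Call a vertex of level $j$ *punctual* if its time lies in $(\beta^{j-1/2},\beta^{j+1/2})$. Punctual vertices of different levels appear in level order.

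With probability $1-o(1)$, all of the following hold.

**(E1)** *Each followed non-leaf node has between $1$ and $3\ell$ good children.* The number of good children is binomial, with mean in $[\ell,\ell+1]$. The total failure probability is at most $\ell^4e^{-\Omega(\ell)}$.

**(E2)** *For every child $\nu$ of a followed node, and every spine vertex $s$ of $\nu$, we have $s<\bar s<g_\nu$.* These times are independent of whether the parent is followed. Each comparison fails with probability at most $\beta^{-h}$. The total is at most $2\ell^4F\mu\beta^{-h}=o(1)$.

**(E3)** *The root entries and exits are punctual. For every good child of a followed node, so are its link, first spine vertex, entry, exit, backup and gate.* Condition on which gadgets are good. Given (E1), there are $O(\ell^5)$ such vertices. In units of $\beta^j$, where $j$ is its level, each of their times has mean at most $\mu$ and stochastically dominates an exponential of rate $\mu$. Each vertex therefore fails with probability at most $2\mu\ell^{-10}$.

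**(E4)** *In each followed gadget, $y_i<x_i$ for all $i$.* By (5), this fails with probability at most $\ell^5\cdot\ell^{-6}$.

### The chain

Assume (E1)–(E4).

First let $\pi$ be a followed non-leaf node, and let $\nu$ be any child of $\pi$. If $\nu$ is not good, one of its spine vertices is outside $I$. The alarm of that vertex is then in $I$, so $g_\nu\notin I$ by (E2). If $\nu$ is good, then $z_\nu<\bar z_\nu<g_\nu$ by (E3). One of $z_\nu,\bar z_\nu$ is in $I$, so again $g_\nu\notin I$. Since the in-neighbours of $z_\pi$ are these gates, $z_\pi\in I$. In particular, all root entries are in $I$.

Next, descend along the followed nodes. Let $\nu$ be followed, with parent $\pi$, and suppose $a_\pi\in I$. Then $e_\nu\notin I$, since $a_\pi<e_\nu$. The gadget is good, so its backward arcs have no effect. By induction along the spine, every spine vertex is in $I$ and no $y_i$ is. In particular $a_\nu\in I$.

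So every followed node has its entry and exit in $I$. By (E2) and (E3), the alarms and the backup of a followed non-root node $\nu$ are outside $I$. Hence $z_\nu$ is the only in-neighbour of $g_\nu$ in $I$.

For every followed node $\nu$ with parent $\pi$, the delay rule now applies to each of the paths
$$a_\pi\to e_\nu\to x_0,\qquad x_{i-1}\to y_i\to x_i,\qquad z_\nu\to g_\nu\to z_\pi .$$
These paths join into one chain, which runs down and back up each block in turn. The chain passes through $\ell^4$ gadgets, each contributing $\ell$ delays. So the algorithm takes at least $\ell^5$ rounds.

By (6), after adding isolated vertices, we may take $\ell=\Theta\big((\log n)^{1/4}/(\log\log n)^{1/2}\big)$ for every large $n$. This proves Theorem 3. ∎

We leave open whether the bound in part 1 of Theorem 1 can be achieved on an EREW PRAM for all instances.
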